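\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\calC}{\mathcal C}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\calV}{\mathcal V}
\newcommand{\frakU}{\mathfrak U}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ANg}{\mathrm{AN}^{\dagger}_{\mathrm g}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\spe}{sp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
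\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of overconvergent descent]{A short proof of cohomological descent on the overconvergent site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Locally on a good overconvergent variety, a projective surjection of algebraic varieties acquires a section over a finite flat analytic cover. We deduce that every crystal on the overconvergent site satisfies cohomological descent along fppf and proper hypercovers.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the $p$-adic cohomology of a singular variety is obtained by descent from a hypercover by smooth varieties. For rigid cohomology, the descent theorems are due to Chiarellotto and Tsuzuki \cite{CT,Tsu}. Zureick-Brown \cite{ZB} proved fppf and proper cohomological descent for finitely presented modules on le Stum's overconvergent site \cite{LS11}.

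The proof in \cite{ZB} treats Zariski covers, blow-ups and finite flat maps separately. It uses Raynaud--Gruson flattening twice, once to lift finite flat maps to formal schemes and once to handle general proper maps. Le Stum \cite[\S7]{LS22} later proved $h$-descent for constructible crystals on an adic version of the site, by an induction on dimension through the finite flat, birational and finite cases. Recently Qin \cite{Qin} proved $h$-hyperdescent for the arithmetic de Rham stack, whose sheaves are solid overconvergent crystals. That approach rests on the theory of Gelfand stacks and perfectoid rings.

We give a direct argument on the original site. The starting point is that the tube of a closed subscheme is \emph{open}. Let $X\subset\bbP^n_Y$ be closed and surject onto $Y$, and let $v$ be a point in a tube of $Y$. Choose a closed point in the fiber of $X$ over the reduction of $v$, and lift its equations to analytic functions near $v$. The lifted equations define a finite flat multisection of projective space. It lies in the tube of $X$ above $v$, and therefore also above all nearby points of the tube of $Y$. This reduces the following theorem to faithfully flat descent over a local ring.

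For a variety $X$, write $\underline X$ for the presheaf $(Z,V)\mapsto\Hom_k(Z,X)$ on the site $\ANg(\calV)$ of good overconvergent varieties.

\begin{theorem}\label{T:main}
Let $X_\bullet\to Y$ be
\begin{itemize}
\item[(i)] an fppf hypercover of varieties, or
\item[(ii)] a proper hypercover of varieties.
\end{itemize}
Let $T\to\underline Y$ be any morphism of presheaves on $\ANg(\calV)$, and let $p\colon\underline X_\bullet\times_{\underline Y}T\to T$ be the projection. Then the adjunction map
\[
E\longrightarrow\bbR p_*p^*E
\]
is an isomorphism for every crystal $E$ on $\ANg(T)$, and in particular for every locally finitely presented $\calO^\dagger_T$-module.
\end{theorem}

\begin{remark}
The case where $T=\underline Y$ and $E$ is finitely presented is \cite[Theorem 1.1]{ZB}. Letting $T$ vary gives universal descent, and also the statement relative to a base $(C,O)$, for which $T=Y/O$. As in \cite{ZB} (see the opening of \S5 there), the site is the good one. The proof applies equally to $h$-hypercovers; see Remark \ref{R:h}.
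\end{remark}

\begin{remark}
Beyond basic properties of sites and of Berkovich spaces, we quote four standard results: Chow's lemma, the refinement of fppf covers by Zariski and finite covers, the exactness of the Amitsur complex, and Verdier's acyclicity of hypercovers. We use no theorem about rigid or overconvergent cohomology. The proof has no blow-up computation, flattening, induction on dimension or fibration theorem. It also avoids the calculus of morphisms of universal cohomological descent.
\end{remark}

\subsection*{Applications}
Taking $T=\underline Y$ and passing to global sections gives, for every crystal $E$, a spectral sequence
\[
E_1^{m,q}=H^q\bigl(\ANg(\underline X_m),p_m^*E\bigr)\Longrightarrow H^{m+q}\bigl(\ANg(\underline Y),E\bigr).
\]
For finitely presented $E$, the comparison theorem of \cite{LS11} turns it into the descent spectral sequence for rigid cohomology.

\subsection*{Acknowledgements}
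Several ideas are borrowed. Ogus \cite[Theorem 4.6]{Ogus}, Shiho \cite[Proposition 7.3]{Shiho} and Lazda \cite[Theorem 5.1]{Lazda} prove \emph{effective} descent for isocrystals by embedding a projective surjection in a formal projective space and observing that the map of tubes is flat and surjective. Lemma \ref{L:projective} begins with their embedding and replaces the whole tube by a finite multisection. It is an analogue of the local sections behind \cite[1.5.14]{LS11}. Lifts of monic polynomials appear in \cite[\S5]{ZB}, where they are taken over a formal scheme rather than over an analytic germ. Proposition \ref{P:crystals} merges the finite flat case in \cite[\S5]{ZB} with the Zariski case in \cite[\S3.6]{LS11}. Passing to a finer topology that leaves cohomology unchanged is a classical device of Grothendieck, and the stack in \cite{Qin} is likewise defined by sheafifying for a fine topology.

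\subsection*{Organization of the paper}
Sections \ref{S:notation} and \ref{S:background} list the standard facts that we need. Section \ref{S:site} recalls the site and introduces a class of covers on it. Section \ref{S:proof} proves Theorem \ref{T:main}.

\section{Notation and conventions}\label{S:notation}

Let $K$ be a complete, non-trivially valued non-archimedean field of characteristic $0$, with valuation ring $\calV$ and residue field $k$. A \defi{variety} is a scheme locally of finite type over $k$; this includes the varieties of \cite{LS11,ZB}.

\smallskip
\textbf{Formal schemes}: Our formal $\calV$-schemes are those of \cite[\S1.1]{LS11}. Each has a locally finite cover by affine formal schemes topologically of finite type. A point $v$ of the generic fiber $P_K$ has a completed residue field $\calH(v)$, whose own residue field we write $\widetilde\calH(v)$. The point $v$ determines a morphism $\Spec\widetilde\calH(v)\to P_k$, its \defi{reduction}, with image $\spe(v)$. (For $P=\Spf R$, one reduces the map from $R$ to the valuation ring of $\calH(v)$.) The construction of $P_K$ in \cite[\S1]{Ber94} has the following properties.
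\begin{itemize}
\item[(F1)] The preimage under $\spe$ of a closed set is open, and the preimage of an open set is closed.
\item[(F2)] Every point of $P_K$ has a neighborhood that $\spe$ maps into a quasi-compact open subset of $P_k$.
\end{itemize}

\smallskip
\textbf{Analytic spaces}: These are strictly $K$-analytic Berkovich spaces. A space is \defi{good} if each point has an affinoid neighborhood; open subspaces and fiber products of good spaces are good. A morphism $u\colon V'\to V$ is \defi{finite} if the preimage of each affinoid domain $\calM(R)$ is $\calM(R')$ with $R'$ finite over $R$. If $V$ is good, then so is $V'$, and we call $u$ \defi{finite flat} when $u_*\calO_{V'}$ is moreover locally free. We use the following facts about good spaces \cite[\S\S1.3, 1.4, 2.1]{Ber93}.
\begin{itemize}
\item[(A1)] The ring $\calO_{V,v}$ is local, and its image in $\calH(v)$ is dense.
\item[(A2)] The map of sets $|V'\times_VV''|\to|V'|\times_{|V|}|V''|$ is surjective.
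\item[(A3)] Finite flat morphisms are stable under base change. If $u'\colon V'\to V$ and $u''\colon V''\to V$ are finite, then so is $V'\times_VV''\to V$, and the direct image of its structure sheaf is $u'_*\calO_{V'}\otimes_{\calO_V}u''_*\calO_{V''}$.
\end{itemize}
The last holds because a completed tensor product with a finite algebra is an ordinary tensor product.

\smallskip
\textbf{Topological spaces}: Call a continuous map $\pi\colon N'\to N$ \defi{finite} if it is closed, its fibers are finite, and the points of each fiber have pairwise disjoint neighborhoods. The preimage of a small neighborhood of $y\in N$ is then a disjoint union of small neighborhoods of the points above $y$. Hence, for any sheaf $G$ on $N'$,
\begin{equation}\label{E:stalk}
(\pi_*G)_y=\prod_{\pi(y')=y}G_{y'}.
\end{equation}
In particular $\pi_*$ is exact on abelian sheaves. Finiteness is preserved by restricting over a subspace of $N$, and by restricting to a closed subset of $N'$. A finite morphism of good analytic spaces is finite in this sense, since affinoid spaces are compact Hausdorff.

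\section{Background on cohomological descent}\label{S:background}

Given a class $\mathbf P$ of morphisms, an augmented simplicial object $H_\bullet\to H_{-1}$ is a \defi{$\mathbf P$-hypercover} if the maps
\[
H_0\to H_{-1}\qquad\text{and}\qquad H_{m+1}\to(\cosk_m\sk_mH_\bullet)_{m+1}\quad(m\ge0)
\]
lie in $\mathbf P$, where coskeleta are formed over $H_{-1}$. In Theorem \ref{T:main}, $\mathbf P$ consists of the faithfully flat morphisms of varieties in case (i), and of the proper surjections in case (ii).

Let $\tau$ be a topology on a category $\calC$. A \defi{$\tau$-hypercover} is a hypercover of presheaves of sets for the class of $\tau$-locally surjective maps. For example, if $\{S_i\to S\}$ is a $\tau$-covering, then the \v Cech nerve of the map of presheaves $\coprod S_i\to S$ is a $\tau$-hypercover.

\begin{theorem}[Verdier; {\cite[V, 7.3.2]{SGA4}, \cite[Tag 01GE]{Stacks}}]
For a $\tau$-hypercover $H_\bullet\to H_{-1}$, the complex of free abelian presheaves
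\[
\cdots\to\bbZ[H_1]\to\bbZ[H_0]\to\bbZ[H_{-1}]\to0
\]
becomes exact after $\tau$-sheafification.
\end{theorem}

Consequently, if $J$ is an injective abelian $\tau$-sheaf, then the sequence
\begin{equation}\label{E:verdier}
0\to\Hom(H_{-1},J)\to\Hom(H_0,J)\to\Hom(H_1,J)\to\cdots
\end{equation}
is exact.

Now let $\calC$ be a site and $H_\bullet$ a simplicial presheaf on it. The localizations $p_m\colon\calC_{/H_m}\to\calC$ form a simplicial site with an augmentation $p$ to $\calC$. Each $p_m^*$ is exact and preserves injective abelian sheaves, and
\[
(p_{m*}p_m^*F)(S)=\Hom(H_m\times S,F).
\]
The functor $\bbR p_*$ can be computed from any resolution that is injective in each simplicial degree, by applying the $p_{m*}$ and taking the total complex (\cite[Vbis, \S2]{SGA4}, \cite[\S5.2]{Del}). So, for an injective resolution $F\to J^\bullet$, the adjunction map $F\to\bbR p_*p^*F$ is represented by
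\begin{equation}\label{E:tot}
J^\bullet\longrightarrow\Tot\bigl(p_{m*}p_m^*J^q\bigr)_{m,q\ge0}.
\end{equation}

\begin{corollary}\label{C:criterion}
Let $\tau$ be a topology finer than that of the site $\calC$, and let $H_\bullet$ be a $\tau$-hypercover of the final presheaf. Let $0\to F\to J^0\to J^1\to\cdots$ be an exact sequence of abelian sheaves on $\calC$ in which each $J^q$ is an injective $\tau$-sheaf. Then $F\to\bbR p_*p^*F$ is an isomorphism.
\end{corollary}

\begin{proof}
Since $\tau$-sheafification is exact, its right adjoint preserves injectives. Thus $J^\bullet$ is an injective resolution of $F$ for the original topology. Apply \eqref{E:verdier} to the $\tau$-hypercovers $H_\bullet\times S\to S$, for $S\in\calC$. This shows that
\[
0\to J^q\to p_{0*}p_0^*J^q\to p_{1*}p_1^*J^q\to\cdots
\]
is exact for every $q$. Hence \eqref{E:tot} is a quasi-isomorphism.
\end{proof}

\section{The overconvergent site}\label{S:site}

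\subsection*{The site and its crystals}
We recall the definitions from \cite[\S\S1.2--1.4, 2.1, 2.3]{LS11}.

An \defi{overconvergent variety} $S=(Z\subset P\leftarrow V)$, abbreviated $(Z,V)$, consists of a formal scheme $P$, a locally closed subscheme $Z\subset P_k$, and a morphism of analytic spaces $V\to P_K$. We also write $\spe$ for the composite $V\to P_K\to P_k$. The \defi{tube} of $S$ is the subspace
\[
\tube S=\tube Z_V=\spe^{-1}(Z)\subset V.
\]
A \defi{formal morphism} $S'\to S$ is a compatible triple of morphisms $Z'\to Z$, $P'\to P$ and $u\colon V'\to V$. It is a \defi{strict neighborhood} if it identifies $Z'$ with $Z$, $\tube{S'}$ with $\tube S$, and $V'$ with a neighborhood of $\tube S$ in $V$. General morphisms are obtained by inverting the strict neighborhoods. Every morphism becomes formal after its source is replaced by an isomorphic object.

The category $\ANg(\calV)$ is the full subcategory of those $S$ whose tube has a good neighborhood in $V$. Shrinking $V$, we may and do assume that $V$ itself is good. Fiber products of formal morphisms are computed componentwise. As $Z\to P_k$ is a monomorphism, $Z'\times_ZZ''$ is the intersection of the preimages of $Z'$ and $Z''$ in $(P'\times_PP'')_k$. Therefore
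\begin{equation}\label{E:tube}
\tube{S'\times_SS''}=\mathrm{pr}_1^{-1}\bigl(\tube{S'}\bigr)\cap\mathrm{pr}_2^{-1}\bigl(\tube{S''}\bigr)\quad\text{in }V'\times_VV''.
\end{equation}

The \defi{analytic topology} is given by the pretopology of families $\{(Z,V_i)\to(Z,V)\}$, where the $V_i$ are open subsets of $V$ whose union contains the tube. For a presheaf $T$, the site $\ANg(T)$ is the category of objects over $T$, with the same coverings. From now on we fix $T$ and put $\calC=\ANg(T)$. Unless another topology is named, sheaves and exactness refer to the analytic topology.

The \defi{realization} of a sheaf $F$ on an object $S=(Z,V)$ is the sheaf $F_S$ on $\tube S$ given by $F_S(\tube Z_U)=F(Z,U)$, for $U\subset V$ open. The coverings of $(Z,U)$ correspond to the open coverings of its tube, so $F\mapsto F_S$ is exact on abelian sheaves.

The structure sheaf $\calO^\dagger_T$ has realizations $\calO_V|_{\tube S}$. An $\calO_T^\dagger$-module $E$ is a \defi{crystal} if, for every $S'\to S$, the natural map from the module pullback of $E_S$ to $E_{S'}$ is an isomorphism. On stalks, this says that
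\begin{equation}\label{E:crystal}
(E_S)_v\otimes_{\calO_{V,v}}\calO_{V',v'}\xrightarrow{\ \sim\ }(E_{S'})_{v'}
\end{equation}
whenever $v'\in\tube{S'}$ maps to $v$. Locally finitely presented modules are crystals, because realization is exact and pullback is right exact.

\subsection*{Technical lemmas}

\begin{definition}
A formal morphism $S'=(Z',V')\to S=(Z,V)$ is \defi{elementary} if $u\colon V'\to V$ is finite flat and $\tube{S'}$ is closed in $u^{-1}(\tube S)$. An \defi{elementary cover} is a finite family $\{S_i\to S\}$ of elementary morphisms such that $\coprod\tube{S_i}\to\tube S$ is surjective. Let $\tau$ be the topology on $\calC$ generated by the analytic coverings and the elementary covers.
\end{definition}

No condition is imposed on $Z'\to Z$; it need not be finite or flat.

\begin{lemma}\label{L:stable}
Up to isomorphism, elementary covers are stable under base change in $\calC$. If $S'\to S$ and $S''\to S$ are elementary, then so is $S'\times_SS''\to S$.
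\end{lemma}

\begin{proof}
For the first claim it suffices to consider base change along a formal morphism. Finite flatness is preserved by (A3). Closedness of the tubes is preserved by \eqref{E:tube}. Joint surjectivity on tubes is preserved by \eqref{E:tube} and (A2). For the second claim, $V'\times_VV''\to V$ is finite flat by (A3), and \eqref{E:tube} writes the tube as an intersection of two closed subsets of the preimage of $\tube S$.
\end{proof}

Suppose that a topology is generated by a class of families stable under base change. Then a presheaf is a sheaf for it as soon as it satisfies the sheaf condition for those families \cite[II, 2.3]{SGA4}. Thus Lemma \ref{L:stable} shows that \emph{a sheaf on $\calC$ is a $\tau$-sheaf if it satisfies the sheaf condition for all elementary covers}.

Let $\frakU=\{S_i\to S\}_{i\in I}$ be an elementary cover of $S=(Z,V)$. For $\mathbf i=(i_0,\dots,i_m)$, put $S_{\mathbf i}=S_{i_0}\times_S\dots\times_SS_{i_m}$, and let $\pi_{\mathbf i}\colon\tube{S_{\mathbf i}}\to\tube S$ be the map of tubes. An abelian sheaf $F$ on $\calC$ gives an augmented \v Cech complex of sheaves on $\tube S$,
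\[
\check C(\frakU,F)\colon\qquad 0\to F_S\to\bigoplus_{i\in I}\pi_{i*}F_{S_i}\to\bigoplus_{\mathbf i\in I^2}\pi_{\mathbf i*}F_{S_{\mathbf i}}\to\cdots.
\]
Its sections over $\tube Z_U$ form the usual augmented \v Cech complex of $F$ for the base change of $\frakU$ to $(Z,U)$.

\begin{lemma}\label{L:exact}
The continuous maps $\pi_{\mathbf i}$ are finite, and $F\mapsto\check C(\frakU,F)$ is an exact functor from abelian sheaves on $\calC$ to complexes of sheaves on $\tube S$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:stable}, $S_{\mathbf i}\to S$ is elementary. So $\pi_{\mathbf i}$ is obtained from a finite map by restricting over $\tube S$ and then to a closed subset. It is therefore finite, and $\pi_{\mathbf i*}$ is exact by \eqref{E:stalk}. The realization functors are exact as well.
\end{proof}

\section{Cohomological descent for crystals}\label{S:proof}

We verify the two hypotheses of Corollary \ref{C:criterion}. We first show that crystals have resolutions by injective $\tau$-sheaves. We then show that fppf covers and proper surjections are $\tau$-locally surjective.

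\subsection*{Elementary covers}

Call an abelian sheaf $F$ on $\calC$ \defi{\v Cech exact} if the complex $\check C(\frakU,F)$ is exact for every elementary cover $\frakU$.

\begin{proposition}\label{P:crystals}
Every crystal $E$ on $\calC$ is \v Cech exact.
\end{proposition}

\begin{proof}
Let $\frakU=\{S_i\to S\}$ be an elementary cover of $S=(Z,V)$. Fix $v\in\tube S$, and put $A=\calO_{V,v}$ and $M=(E_S)_v$. We compute the stalk of $\check C(\frakU,E)$ at $v$.

Let $S'\to S$ be any elementary morphism, with analytic part $u\colon V'\to V$ and map of tubes $\pi$. By \eqref{E:stalk}, the finite free $A$-algebra $D(S')=(u_*\calO_{V'})_v$ is the product of the rings $\calO_{V',v'}$ over $v'\in u^{-1}(v)$. Let $e(S')\in D(S')$ be the idempotent that equals $1$ at exactly those $v'$ which lie in $\tube{S'}$. It cuts out the direct factor
\[
B(S')=\prod_{v'\in\pi^{-1}(v)}\calO_{V',v'}.
\]
For two elementary morphisms, (A3) gives $D(S'\times_SS'')=D(S')\otimes_AD(S'')$, and \eqref{E:tube} gives $e(S'\times_SS'')=e(S')\otimes e(S'')$. So the projections induce an isomorphism
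\[
B(S')\otimes_AB(S'')\cong B(S'\times_SS'').
\]
Moreover, \eqref{E:stalk} and \eqref{E:crystal} give $(\pi_*E_{S'})_v=M\otimes_AB(S')$, naturally in $S'$.

Put $B=\prod_iB(S_i)$. By these identifications, the stalk of $\check C(\frakU,E)$ at $v$ is the Amitsur complex
\[
0\to M\to M\otimes_AB\to M\otimes_AB\otimes_AB\to\cdots.
\]
The $A$-module $B$ is a direct summand of a finite free module over a local ring, so it is free. It is nonzero because some $\tube{S_i}$ has a point above $v$. Thus $A\to B$ is faithfully flat, and the Amitsur complex of any $A$-module is exact \cite[Tag 023M]{Stacks}.
\end{proof}

\begin{proposition}\label{P:resolution}
For every \v Cech exact sheaf $F$, there is an exact sequence $0\to F\to J^0\to J^1\to\cdots$ of sheaves on $\calC$ in which each $J^q$ is an injective $\tau$-sheaf.
\end{proposition}

\begin{proof}
Taking global sections in the first three terms of $\check C(\frakU,F)$ shows that $F$ satisfies the sheaf condition for each elementary cover $\frakU$. So $F$ is a $\tau$-sheaf, and it embeds in an injective $\tau$-sheaf $J^0$.

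The sheaf $J^0$ is \v Cech exact. Indeed, the sections of $\check C(\frakU,J^0)$ over any open set form the augmented \v Cech complex of a $\tau$-covering, which is exact by \eqref{E:verdier}.

Let $F^1=J^0/F$ be the quotient for the analytic topology. By Lemma \ref{L:exact},
\[
0\to\check C(\frakU,F)\to\check C(\frakU,J^0)\to\check C(\frakU,F^1)\to0
\]
is a short exact sequence of complexes. The first two complexes are exact, so the third is too. Hence $F^1$ is \v Cech exact, and we repeat the construction with $F^1$ in place of $F$.
\end{proof}

\subsection*{Zariski covers}

Call a family $\{X_i\to Y\}$ of morphisms of varieties \defi{liftable} if the map $\coprod\underline{X_i}\to\underline Y$ of presheaves on $\calC$ is $\tau$-locally surjective. Explicitly, for each object $(Z,V)$ of $\calC$ and each morphism $Z\to Y$, there must be a $\tau$-covering $\{(Z_j,V_j)\to(Z,V)\}$ such that every $Z_j\to Y$ factors through some $X_i$. Since $\tau$ contains the analytic coverings, it is enough to find such a covering of $(Z,U)$ for some open neighborhood $U\subset V$ of each point $v\in\tube Z_V$.

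Liftable families are stable under base change and composition, because locally surjective maps are. A family with a liftable refinement is liftable.

\begin{lemma}\label{L:zariski}
Every Zariski open cover $\{Y_i\to Y\}$ is liftable.
\end{lemma}

\begin{proof}
Let $(Z\subset P\leftarrow V)$, $Z\to Y$ and $v\in\tube Z_V$ be given, and let $Z_i\subset Z$ be the preimage of $Y_i$. By (F2), there is an open neighborhood $U$ of $v$ such that $\spe(U)$ lies in a quasi-compact open $Q\subset P_k$. The noetherian space $Z\cap Q$ is covered by finitely many of the $Z_i$. The corresponding tubes $\tube{Z_i}_U$ cover $\tube Z_U$, and they are closed in it by (F1). So these finitely many morphisms $(Z_i,U)\to(Z,U)$ form an elementary cover, and $Z_i\to Y$ factors through $Y_i$.
\end{proof}

\subsection*{Projective surjections}

\begin{lemma}\label{L:projective}
Let $X\subset\bbP^n_Y$ be a closed subscheme that surjects onto $Y$. Then $X\to Y$ is liftable.
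\end{lemma}

\begin{proof}
Let $(Z\subset P\leftarrow V)$, $Z\to Y$ and $v\in\tube Z_V$ be given. Let $P'=\widehat\bbP^n_P$ be formal projective space over $P$, and put $Z'=X\times_YZ$. Then $Z'$ is closed in $\bbP^n_Z$, so it is locally closed in $P'_k$. We will construct an elementary cover
\[
(Z'\subset P'\leftarrow U')\longrightarrow(Z\subset P\leftarrow U)
\]
with $U$ an open neighborhood of $v$. This suffices, since $Z'\to Y$ factors through $X$.

\smallskip
Step 1: (A point of the fiber). Put $\ell=\widetilde\calH(v)$. The reduction $\Spec\ell\to P_k$ of $v$ factors through $Z$. The fiber $Z'_\ell\subset\bbP^n_\ell$ is nonempty, so it has a closed point $x$. Choose a standard chart $\bbA^n_\ell$ containing $x$, and let $\xi_1,\dots,\xi_n\in\ell(x)$ be the coordinates of $x$. They are algebraic over $\ell$.

Let $d_j\ge1$ be the degree of $\xi_j$ over the field $\ell[\xi_1,\dots,\xi_{j-1}]$. Writing the coefficients of its minimal polynomial as polynomials in $\xi_1,\dots,\xi_{j-1}$, we obtain $\bar g_j\in\ell[t_1,\dots,t_j]$, monic of degree $d_j$ in $t_j$, such that
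\[
\ell[t_1,\dots,t_n]/(\bar g_1,\dots,\bar g_n)=\ell(x).
\]

\smallskip
Step 2: (Lifting its equations). By (A1), each element of $\ell$ is the residue class of $a(v)$ for some $a\in\calO_{V,v}$ with $|a(v)|\le1$. Lift the coefficients of the $\bar g_j$ in this way, lifting $0$ to $0$ and $1$ to $1$. After replacing $V$ by an open neighborhood of $v$, we get polynomials $g_j\in\calO(V)[t_1,\dots,t_j]$, monic of degree $d_j$ in $t_j$.

Let $V'\subset V\times\bbA^{n,\an}_K$ be the closed subspace defined by $g_1,\dots,g_n$, and let $u\colon V'\to V$ be the projection. The preimage of an affinoid domain $\calM(R)$ is $\calM(R[t_1,\dots,t_n]/(g_1,\dots,g_n))$. This algebra is free over $R$ on the monomials $t_1^{a_1}\cdots t_n^{a_n}$ with $0\le a_j<d_j$. So $u$ is finite flat and surjective. We map $V'$ to $P'_K$ by
\[
V'\subset V\times\bbA^{n,\an}_K\longrightarrow P_K\times\bbP^{n,\an}_K=P'_K.
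\]

We claim that every $v'\in u^{-1}(v)$ specializes into $Z'$. By induction on $j$, the element $t_j(v')$ is a root of a monic polynomial over the valuation ring of $\calH(v')$, so $|t_j(v')|\le1$. The residue classes of the $t_j(v')$ define a morphism $\Spec\widetilde\calH(v')\to\bbA^n_\ell$. They satisfy the equations $\bar g_j=0$, so this morphism has image $x\in Z'_\ell$. Its composite with $\bbA^n_\ell\to P'_k$ is the reduction of $v'$, which proves the claim.

\smallskip
Step 3: (Shrinking). Let $\overline{Z'}$ be the closure of $Z'$ in $P'_k$. The set $\Omega=\spe^{-1}(\overline{Z'})\subset V'$ is open by (F1), and it contains $u^{-1}(v)$ by Step 2. Since $u$ is closed, $U=V\smallsetminus u(V'\smallsetminus\Omega)$ is an open neighborhood of $v$. Its preimage $U'=u^{-1}(U)$ lies in $\Omega$. As $Z'$ is closed in $\bbP^n_Z$, we have $Z'=\overline{Z'}\cap\bbP^n_Z$ as sets. Therefore
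\[
\tube{Z'}_{U'}=\tube{\bbP^n_Z}_{U'}=u^{-1}\bigl(\tube Z_U\bigr).
\]
Since $U'\to U$ is finite flat and surjective, $(Z',U')\to(Z,U)$ is an elementary cover.
\end{proof}

\subsection*{Proper and flat hypercovers}

\begin{proposition}\label{P:liftable}
Proper surjections and fppf covers of varieties are liftable.
\end{proposition}

\begin{proof}
Let $X\to Y$ be proper and surjective, and let $\{Y_i\}$ be an affine open cover of $Y$. Each $Y_i$ is noetherian. So Chow's lemma \cite[Tag 0200]{Stacks} gives a closed subscheme $X_i\subset\bbP^{n_i}_{Y_i}$ with a surjective $Y_i$-morphism $X_i\to X\times_YY_i$. The family $\{X_i\to Y\}$ refines $X\to Y$, and it is liftable by Lemmas \ref{L:zariski} and \ref{L:projective}.

By \cite[Tag 05WN]{Stacks}, an fppf cover of a scheme $Y$ is refined by a family of composites
\[
W'_{ij}\to W_{ij}\subset W_i\to Y_i\subset Y,
\]
where $Y=\bigcup_iY_i$ and $W_i=\bigcup_jW_{ij}$ are open covers and the two arrows are finite, locally free and surjective. Those arrows are proper surjections. So this family is liftable by the first paragraph and Lemma \ref{L:zariski}.
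\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Consider the functor $X\mapsto\underline X\times_{\underline Y}T$ from varieties over $Y$ to presheaves over $T$, that is, to presheaves on $\calC$. It preserves finite limits, so it commutes with coskeleta and sends $Y$ to the final presheaf. Local surjectivity is stable under base change, so by Proposition \ref{P:liftable} the functor sends fppf covers and proper surjections to $\tau$-locally surjective maps. Hence, in both cases, $\underline X_\bullet\times_{\underline Y}T$ is a $\tau$-hypercover of the final presheaf.

By Propositions \ref{P:crystals} and \ref{P:resolution}, the crystal $E$ has a resolution on $\calC$ by injective $\tau$-sheaves. Corollary \ref{C:criterion} now shows that $E\to\bbR p_*p^*E$ is an isomorphism.
\end{proof}

\begin{remark}\label{R:h}
The liftable families are the coverings of a topology on the category of varieties. This topology contains the Zariski covers and the proper surjections, which generate the $h$-topology. So every $h$-cover is liftable, and the same proof gives Theorem \ref{T:main} for $h$-hypercovers.
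\end{remark}

\end{document}
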